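\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}[2]{\langle #1,#2\rangle}

\title{Committee Scoring Rules and Consistent Rules:\\ A Dichotomy for Committee Enlargement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faliszewski, Skowron, Slinko, and Talmon proved that a committee scoring rule is committee-enlargement monotone exactly if it is separable. We strengthen their theorem to a dichotomy. Fix a non-degenerate committee scoring rule and any two committee sizes. Either the rule ranks the candidates by the same positional scores for both sizes, or \emph{every} two committees of these sizes are the unique winners of one election. The only possible exception is a pair of complementary committees, and we determine when it occurs. A version of the dichotomy, with lexicographic scores, holds for all anonymous, neutral, and consistent rules that meet a mild responsiveness condition. We also characterize separable and weakly separable rules through monotonicity without assuming a scoring function or continuity.
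\end{abstract}

\section{Introduction}

A multiwinner voting rule selects a committee of a prescribed size from the voters' rankings of the candidates. This size is sometimes revised after the ballots are cast, for example when a jury obtains funds for one more award. One would then like to know how much of the old committee survives. \emph{Committee enlargement monotonicity} demands that all of it does. Staring~\cite{staring} observed that a widely used rule fails this requirement, and Ratliff~\cite{ratliff} found two Condorcet-based rules whose committees of different sizes can overlap in any manner.

We start from the committee scoring rules of Elkind et al.~\cite{efss}. Under such a rule each voter gives a committee points according to the positions of its members, and the committees with the most points win. The simplest of them are the \emph{separable} rules, such as SNTV and $k$-Borda, which order the candidates by fixed positional scores and take the best $k$. If the scores may depend on $k$, as for Bloc, the rule is \emph{weakly separable}.

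Faliszewski et al.~\cite{fsst} characterized these subclasses through monotonicity. Among committee scoring rules, committee enlargement monotonicity singles out the separable rules (their Theorem~4.7), and non-crossing monotonicity singles out the weakly separable ones (their Theorem~4.1). The former theorem leaves three questions. First, a non-separable rule sometimes drops a member, but can it at least keep most of them? Second, the proof climbs through all the sizes from $1$ upward, so what happens if only two sizes matter? Third, is it necessary to assume that the rule is given by a scoring function?

Our main result, Theorem~\ref{thm:main}, answers these questions. For a non-degenerate committee scoring rule and any two sizes $k<\ell$ smaller than the number of candidates, it says that one of two things happens.
\begin{enumerate}[(a)]
\item The rule is separable at both sizes, with the same scores.
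\item For every size-$k$ committee $A$ and every size-$\ell$ committee $B$, except possibly the complement of $A$, there is an election in which $A$ and $B$ are the unique winners.
\end{enumerate}
Thus, if a single non-complementary pair of committees can never win uniquely together, then the rule is separable at these sizes. The theorem itself assumes neither a scoring function nor continuity. It needs only anonymity, neutrality, consistency, and a responsiveness condition that all non-degenerate committee scoring rules satisfy. In this generality the scores in~(a) may be lexicographic, and in~(b) one of the two winners may be tied with other committees.

Our second result extends the two characterizations of Faliszewski et al.\ to all anonymous, neutral, and consistent rules, with no further axiom (Theorems~\ref{thm:enlarge} and~\ref{thm:noncross}). For enlargement there is one exceptional number of candidates, namely four. Finally, we show that the dichotomy is tight in several respects: the complementary pair can indeed be impossible, and the statement fails for three sizes.

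Section~\ref{sec:prelim} introduces the model and the axioms. Section~\ref{sec:structure} shows how symmetry and consistency determine the winners of certain special elections, and Section~\ref{sec:axioms} uses these elections to prove our theorems. Sections~\ref{sec:related} and~\ref{sec:concl} contain related work and open questions.

\section{Multiwinner Elections and Consistent Rules}\label{sec:prelim}

We write $[t]$ for $\{1,\ldots,t\}$. Throughout, $C$ is a fixed set of $m\ge2$ candidates and $G$ is the group of its permutations. By $G_c$ and $G_W$ we mean the subgroups that fix a candidate $c$ and a set $W\subseteq C$, respectively, and $(a\,b)$ is the transposition of $a$ and $b$.

\subsection{Preliminaries}

A \emph{vote} $v$ is a ranking of $C$. We write $\pos_v(c)$ for the position of $c$ in $v$, with the top position being $1$, and $\pos_v(W)$ for the set of positions of the members of $W$. An \emph{election} is a nonempty finite collection of votes. The election $E_1+E_2$ is the concatenation of $E_1$ and $E_2$, and $\lambda E$ consists of $\lambda$ copies of $E$. Following~\cite{fsst}, we let $\zeta(c)$ be the election with one copy of each vote that ranks $c$ first.

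A \emph{multiwinner rule} $\calR$ maps an election $E$ and a size $k$ to a nonempty family $\calR(E,k)$ of $k$-element subsets of $C$, the \emph{winners}. Size $m$ leaves no choice, so we only consider sizes in $[m-1]$.

\begin{definition}
A multiwinner rule $\calR$ is:
\begin{itemize}
\item \emph{anonymous} if the order of the votes is irrelevant;
\item \emph{neutral} if $\calR(\sigma E,k)=\sigma\calR(E,k)$ for each $\sigma\in G$;
\item \emph{consistent} if $\calR(E_1+E_2,k)=\calR(E_1,k)\cap\calR(E_2,k)$ whenever this intersection is nonempty;
\item \emph{continuous} if $\calR(E_1,k)=\{W\}$ implies $\calR(\lambda E_1+E_2,k)=\{W\}$ for each $E_2$ and all large enough $\lambda$;
\item \emph{responsive at size $k$} if, for each $c$, all committees in $\calR(\zeta(c),k)$ contain $c$, and \emph{responsive} if this holds at all sizes.
\end{itemize}
\end{definition}

\begin{definition}[Elkind et al.~\cite{efss}]\label{def:mon}
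A rule $\calR$ is \emph{committee-enlargement monotone} if for each $E$ and each $k\in[m-2]$:
\begin{enumerate}[(1)]
\item each member of $\calR(E,k)$ is contained in a member of $\calR(E,k+1)$, and
\item each member of $\calR(E,k+1)$ contains a member of $\calR(E,k)$.
\end{enumerate}
It is \emph{non-crossing monotone} if a winner $W$ remains a winner when, in one vote, a member of $W$ is swapped with a non-member ranked immediately above.
\end{definition}

\subsection{Examples of Consistent Rules}

\begin{description}
\item[Committee scoring rules.] For each $k$, let $f_k$ be a nonnegative function on the $k$-element subsets of $[m]$ that never decreases when an element is replaced by a smaller one. The rule $\calR_f$ outputs the size-$k$ committees $W$ that maximize $\sum_{v\in E}f_k(\pos_v(W))$. It is \emph{non-degenerate} if no $f_k$ with $k<m$ is constant. The Chamberlin--Courant rule, $\beta$-CC, uses $f_k(I)=m-\min I$.

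\item[Lexicographic rules.] A \emph{lexicographic scoring function} is a map $\gamma\colon[m]\to\R^\rho$, where $\rho\ge1$ and $\R^\rho$ is ordered lexicographically. The score of a candidate $c$ is $\sum_{v\in E}\gamma(\pos_v(c))$. A rule \emph{follows $\gamma$ at size $k$} if, in each election, its size-$k$ winners are exactly the committees in which no member has a lower score than a non-member. An example is SNTV with ties broken by Borda scores.
\end{description}

The separable rules of~\cite{efss,fsst} are those that follow one nonincreasing real-valued $\gamma$ at all sizes. The weakly separable ones may use a different such $\gamma$ for each size.

Committee scoring rules are clearly anonymous, neutral, consistent, and continuous. The next lemma is a form of~\cite[Lemma~4.8]{fsst}; the appendix contains a short proof.

\begin{lemma}\label{lem:resp}
If $f_k$ is not constant, then $\calR_f$ is responsive at size $k$.
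\end{lemma}

\subsection{Basic Features of Consistent Rules}

From now on, unless we say otherwise, $\calR$ is an anonymous, neutral, and consistent rule. As in Young's work~\cite{young}, we extend it to elections with negative numbers of voters.

A \emph{profile} assigns a rational weight to each vote. The profiles form a vector space $\calP$ on which $G$ acts by renaming the candidates. Let $\one$ be the election with one copy of each vote. By neutrality all committees win in $\one$, so by consistency neither adding $\one$ to an election nor replicating an election changes the winners. Hence we may define
\[
\calR_k(x)=\calR(\lambda x+\mu\one,k)\qquad\text{for }x\in\calP,
\]
where $\lambda,\mu$ are any positive integers for which $\lambda x+\mu\one$ is an election. The same election serves all sizes at once, so whatever we achieve with a profile is also achieved by an election. We call $x$ \emph{null} (at size $k$) if all size-$k$ committees win in $x$.

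\begin{lemma}\label{lem:basic}
For each size $k$ the following hold.
\begin{enumerate}[(i)]
\item $\calR_k(\sigma x)=\sigma\calR_k(x)$ for $\sigma\in G$, and $\calR_k(\lambda x)=\calR_k(x)$ for rational $\lambda>0$.
\item If $x_1,\ldots,x_n$ have a common winner, then $\calR_k(\sum_ix_i)=\bigcap_i\calR_k(x_i)$.
\item If $x$ and $-x$ have a common winner, then $x$ is null. The null profiles form a $G$-invariant subspace $Z_k$ that contains all $G$-fixed profiles. Adding a null profile does not change the winners.
\item If $W$ wins in $x$, then $W$ wins in $\bar x=\sum_{\sigma\in G_W}\sigma x$. If in addition $\bar x$ is null, then so is $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) are inherited from elections. By (i), each $G$-fixed profile, including $0$, is null. If $x$ and $-x$ have a common winner, then $\calR_k(x)\cap\calR_k(-x)=\calR_k(0)$, so both are null. In particular, the negation of a null profile is null, and the rest of (iii) follows from (i) and (ii). For (iv), $W$ wins in each summand, so $W\in\calR_k(\bar x)\subseteq\calR_k(x)$ by (ii).
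\end{proof}

Continuity, if present, passes to profiles in the same way.

\begin{example}\label{ex:cc}
Let $v$ begin with $a\succ c\succ b\succ d$, and let
\[
x=v-(a\,b)v-(c\,d)v+(a\,b)(c\,d)v.
\]
Each candidate has total weight zero at each position, so $x$ is null for every rule that follows some $\gamma$. Now let $2\le k\le m-2$ and let $S$ consist of $k-2$ further candidates. Under $\beta$-CC the committee $S\cup\{a,d\}$ gets score $1$ and $S\cup\{a,c\}$ gets score $-1$. So $\beta$-CC follows no $\gamma$ at these sizes.
\end{example}

\section{Structure of Consistent Rules}\label{sec:structure}

In this section we find families of profiles, modeled on Example~\ref{ex:cc}, whose winners are determined by the axioms up to a single sign. These profiles are indexed by polynomials.

\subsection{Products and Encodings}

Take a variable $y_c$ for each candidate $c$, let $\sigma y_c=y_{\sigma(c)}$, and write $\df ab=y_a-y_b$. For a polynomial $p$ and a committee $W$, let $p(W)$ be the value of $p$ when $y_c=1$ for $c\in W$ and $y_c=0$ otherwise. Note that $(\sigma p)(\sigma W)=p(W)$. A \emph{product} of degree $j$ is a polynomial
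\[
\df{a_1}{b_1}\cdots\df{a_j}{b_j}
\]
with $2j$ distinct candidates; the product of degree $0$ is $1$. Its values on committees are $0$ and $\pm1$. For $0\le j\le m/2$, let $H_j$ be the rational span of the products of degree $j$.

We need the following classical facts (see James~\cite[Chapters 4 and 14]{james}). Every finite-dimensional $G$-module over $\Q$ is a direct sum of irreducible ones, and each submodule has a complement. The space $H_j$ is the Specht module $S^{(m-j,j)}$; these modules are absolutely irreducible and pairwise non-isomorphic. The permutation module on size-$k$ committees is isomorphic to $\bigoplus_{j\le\min(k,m-k)}H_j$. By Frobenius reciprocity, this gives:
\begin{itemize}
\item[$(*)$] For $|W|=k$, an irreducible module has a nonzero $G_W$-fixed vector if and only if it is isomorphic to some $H_j$ with $j\le\min(k,m-k)$. In that case the fixed vectors form a line.
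\end{itemize}

\begin{lemma}\label{lem:support}
If an irreducible submodule $U$ of $\calP$ is not isomorphic to any $H_j$ with $1\le j\le\min(k,m-k)$, then $U\subseteq Z_k$.
\end{lemma}
\begin{proof}
If $U\cong H_0$, then its elements are $G$-fixed. Otherwise, let $W$ win in $x\in U$. By $(*)$ we have $\sum_{\sigma\in G_W}\sigma x=0$, so $x$ is null by Lemma~\ref{lem:basic}(iv).
\end{proof}

\begin{definition}
An \emph{encoding} of degree $j\ge1$ is a linear map $\Phi\colon H_j\to\calP$ that commutes with the action of $G$.
\end{definition}

\begin{lemma}\label{lem:sign}
For each encoding $\Phi$ of degree $j$ and each size $k$ there is a \emph{sign} $\eps=\eps_k(\Phi)\in\{-1,0,1\}$ with the following properties. If $\eps=0$, then all profiles $\Phi p$ are null. If $\eps\ne0$, then $j\le\min(k,m-k)$ and:
\begin{enumerate}[(i)]
\item if $p\neq0$, then $\Phi p$ is not null and $\eps\, p(W)>0$ for each $W\in\calR_k(\Phi p)$;
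\item if $p$ is a product, then $\calR_k(\Phi p)=\{W: |W|=k,\ p(W)=\eps\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The polynomials $p$ for which $\Phi p$ is null form a submodule of $H_j$. If it is all of $H_j$, then we set $\eps=0$. Otherwise it is zero. In this case $\Phi$ is injective, and $j\le\min(k,m-k)$ by Lemma~\ref{lem:support}.

For a size-$k$ committee $W$, take a product with value $1$ at $W$ and let $z_W$ be its average over $G_W$. By $(*)$, $z_W$ is the only $G_W$-fixed element of $H_j$ with value $1$ at $W$. Hence $\sigma z_W=z_{\sigma W}$, and the average of any $p\in H_j$ over $G_W$ is $p(W)z_W$.

Let $p\ne0$ and let $W$ win in $\Phi p$. By Lemma~\ref{lem:basic}(iv), $p(W)\ne0$ and $W$ wins in $\theta\,\Phi z_W$, where $\theta$ is the sign of $p(W)$. By neutrality, every $W'$ wins in $\theta\,\Phi z_{W'}$. This cannot hold for both $\theta=1$ and $\theta=-1$, because $\Phi z_W$ is not null. So $\theta$ depends on neither $p$ nor $W$, and we get (i) with $\eps=\theta$.

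If $p$ is a product, then by (i) all winners have value $\eps$. Any two size-$k$ committees of value $\eps$ are related by swapping an even number of the pairs of $p$ and permuting the candidates outside these pairs. Such permutations fix $p$, so (ii) follows by neutrality.
\end{proof}

\subsection{Twisted Products}

Products alone will not suffice, because two given committees may force all useful products to take opposite values on them when we need equal ones, or conversely. The next family removes this obstacle.

\begin{definition}
A \emph{twisted product} of degree $j\ge2$ is a polynomial $q\cdot h$, where $h$ is a product of degree $j-2$ and
\[
q=\df ao\df{a'}o-\df bo\df{b'}o
\]
for five distinct candidates $a,a',b,b',o$ that do not occur in $h$.
\end{definition}

Since $q=\df ao\df{a'}b+\df a{b'}\df bo$, twisted products belong to $H_j$. The negation of a twisted product is again one. Given a committee $W$, call a candidate \emph{opposite to $o$} if exactly one of the two belongs to $W$. Then $\df ao\df{a'}o$ equals $1$ at $W$ if both $a$ and $a'$ are opposite to $o$, and equals $0$ otherwise. So twisted products also take only the values $0$ and $\pm1$.

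\begin{lemma}\label{lem:twist}
If $\eps=\eps_k(\Phi)\ne0$ and $p$ is a twisted product of the same degree as $\Phi$, then $\calR_k(\Phi p)=\{W:|W|=k,\ p(W)=\eps\}$.
\end{lemma}
\begin{proof}
Replacing $\Phi$ and $p$ by their negations if needed, we assume that $\eps=1$. By Lemma~\ref{lem:sign}(i) all winners have value $1$, so it remains to prove the converse.

Write $p=qh$ as above. Let $K$ consist of the size-$k$ committees $W$ for which $h(W)=1$, both $a$ and $a'$ are opposite to $o$, and $b'$ is not. The transposition $(b\,b')$ fixes $p$. If $h$ has a factor $\df cd$, then so does $(a\,b)(a'\,b')(c\,d)$, which negates both $q$ and $h$. If $h=1$, then no committee has $q=h=-1$. Hence every committee of value $1$ can be moved into $K$ by a permutation that fixes $p$. Such permutations preserve $\calR_k(\Phi p)$. So some $W\in K$ wins, and it suffices to show that all of $K$ wins.

Let $\tau=(o\,b')$. Then $\tau W=W$, so $W$ also wins in $\Phi(\tau p)$, and Lemma~\ref{lem:basic}(ii) gives
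\[
\calR_k(\Phi(p+\tau p))\subseteq\calR_k(\Phi p).
\]
Expanding, we find that
\[
q+\tau q=2y_ay_{a'}+2y_oy_{b'}-(y_a+y_{a'})(y_o+y_{b'})=\df ao\df{a'}{b'}+\df a{b'}\df{a'}o .
\]
Thus $p+\tau p$ is a sum of two products, each equal to $1$ on all of $K$. By Lemmas~\ref{lem:sign}(ii) and~\ref{lem:basic}(ii), all of $K$ wins in $\Phi(p+\tau p)$.
\end{proof}

\subsection{Additive Sizes}

We call a size $k$ \emph{additive} if $\eps_k(\Phi)=0$ for all encodings of degree at least $2$. Size $1$ is always additive. We now show that the additive sizes are exactly those at which $\calR$ follows a lexicographic scoring function.

For $u\in\Q^m$, let $\eta_c(u)$ be the profile that gives weight $u_i$ to each vote with $c$ at position $i$. It is fixed by $G_c$, so its size-$k$ winners are the committees containing $c$, or all committees, or the committees avoiding $c$. We set $s_k(u)$ to be $1$, $0$, or $-1$, accordingly. By neutrality this does not depend on $c$. By Lemma~\ref{lem:basic},
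\begin{equation}\label{eq:order}
\begin{gathered}
s_k(-u)=-s_k(u),\qquad s_k(\lambda u)=s_k(u)\ \text{ for }\lambda>0,\\
s_k(u+u')=1\ \text{ if $s_k(u)=1$ and $s_k(u')\ge0$.}
\end{gathered}
\end{equation}
Let $\Phi_u$ be the encoding of degree $1$ that maps $\sum_ct_cy_c$ to $\sum_ct_c\eta_c(u)$. Since $\Phi_u\df ab=\eta_a(u)+\eta_b(-u)$, we have
\begin{equation}\label{eq:s-eps}
\eps_k(\Phi_u)=s_k(u).
\end{equation}
We say that $\gamma$ \emph{represents} $s_k$ if $s_k(u)$ is always the lexicographic sign of $\sum_iu_i\gamma(i)$. The next lemma is standard and is proved in the appendix.

\begin{lemma}\label{lem:lex}
Each $s_k$ is represented by a lexicographic scoring function. If $\calR$ is continuous, then this function can be chosen real-valued.
\end{lemma}

\begin{lemma}\label{lem:additive}
If $k$ is additive, then at size $k$ the rule $\calR$ follows each $\gamma$ that represents $s_k$. Otherwise it follows no lexicographic scoring function at size $k$.
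\end{lemma}
\begin{proof}
Let $k$ be additive. Write $\calP=\calP_1\oplus\calP'$, where $\calP_1$ is the sum of the submodules isomorphic to $H_1$ and $\calP'$ is the sum of all other irreducible submodules. By additivity and Lemma~\ref{lem:support}, $\calP'\subseteq Z_k$.

Consider the operator $T=\sum_{c\in C}\sum_{\sigma\in G_c}\sigma$. An element of $H_1$ has the form $p=\sum_dt_dy_d$ with $\sum_dt_d=0$, and then
\[
\sum_{\sigma\in G_c}\sigma p=(m-2)!\,t_c\Big(my_c-\sum_dy_d\Big).
\]
So $T$ acts on $H_1$, and hence on $\calP_1$, as multiplication by $\kappa=m\,(m-2)!$. It also maps $\calP'$ into itself. Therefore $Tx-\kappa x$ is null and $\calR_k(x)=\calR_k(Tx)$ for each $x$.

Let $x$ be an election, and let $u^c\in\Q^m$ list how many votes rank $c$ at each position. The score of $c$ is $\sum_iu^c_i\gamma(i)$, and
\begin{equation}\label{eq:T}
\sum_{\sigma\in G_c}\sigma x=\eta_c(u^c).
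\end{equation}
Let $d$ be a candidate with the $k$-th highest score. The profile $\sum_c\eta_c(u^d)$ is $G$-fixed, so
\[
\calR_k(x)=\calR_k\Big(\sum_c\eta_c(u^c-u^d)\Big).
\]
The summand for $c$ elects the committees containing $c$ if $c$ has a higher score than $d$, those avoiding $c$ if $c$ has a lower score, and all committees otherwise. These summands have common winners, namely the committees prescribed by $\gamma$. The first claim follows from Lemma~\ref{lem:basic}(ii).

Now let $\eps=\eps_k(\Phi)\ne0$ for some $\Phi$ of degree at least $2$. Take a product $p$ with factors $\df ab$ and $\df{a'}{b'}$, and a winner $W$ of $\Phi p$. Then $(a\,b)(a'\,b')W$ also wins. One of these two winners contains $a$ but not $b$, and the other contains $b$ but not $a$. If $\calR$ followed some $\gamma$, then $a$ and $b$ would have equal scores and $(a\,b)W$ would win too. However, its value is $-\eps$.
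\end{proof}

\section{Axiomatic Properties of Consistent Rules}\label{sec:axioms}

We first prove the dichotomy, then turn to the two monotonicity axioms, and finally discuss how far the dichotomy can be pushed.

\subsection{The Dichotomy for Two Committee Sizes}

\begin{definition}
Let $k<\ell$ be two sizes, and let $A$ and $B$ be committees of sizes $k$ and $\ell$. The pair $(A,B)$ is \emph{attainable} if there is an election in which both committees win and at least one of them is the unique winner of its size. The pair is \emph{exceptional} if $B=C\setminus A$ and $\calR$ follows no lexicographic scoring function at size $k$ and none at size $\ell$.
\end{definition}

The uniqueness requirement is essential, as all committees win in $\one$. Exceptional pairs can exist only if $k+\ell=m$ and $k\ge2$.

\begin{theorem}\label{thm:main}
Let $1\le k<\ell<m$, and let $\calR$ be anonymous, neutral, consistent, and responsive at sizes $k$ and $\ell$. Exactly one of the following holds.
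\begin{enumerate}[(a)]
\item $\calR$ follows the same lexicographic scoring function at sizes $k$ and $\ell$.
\item Every non-exceptional pair of committees of sizes $k$ and $\ell$ is attainable.
\end{enumerate}
If $\calR$ is also continuous, then in (a) the function can be chosen real-valued, and in (b) both committees can be made unique winners.
\end{theorem}

Call an encoding $\Phi$ \emph{discordant} if it has degree $1$ and $\eps_k(\Phi)\ne\eps_\ell(\Phi)$, or if it has degree at least $2$ and at least one of these two signs is nonzero. The core of the proof is the following lemma.

\begin{lemma}\label{lem:core}
Under the assumptions of Theorem~\ref{thm:main}, if there is a discordant encoding, then every non-exceptional pair is attainable.
\end{lemma}
\begin{proof}
Let $\Phi$ be discordant of degree $j$, and put $\eps=\eps_k(\Phi)$ and $\eps'=\eps_\ell(\Phi)$. Given a non-exceptional pair $(A,B)$, let
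\[
P=A\cap B,\qquad X=A\setminus B,\qquad Y=B\setminus A,\qquad N=C\setminus(A\cup B).
\]
Note that $|X|<|Y|$. A committee is \emph{admissible} if it contains $P$ and avoids $N$. By responsiveness and~\eqref{eq:order}, at both sizes the winners of $\zeta(c)$ are the committees containing $c$, and the winners of $-\zeta(c)$ are those avoiding $c$. So at both sizes the winners of
\[
x_0=\sum_{c\in P}\zeta(c)-\sum_{c\in N}\zeta(c)
\]
are exactly the admissible committees. If $X=\emptyset$, then these are just $A$ and $B$, and we are done. So assume that $X\ne\emptyset$.

We say that a product or twisted product $p$ of degree $j$ \emph{fits} if $p(A)=\eps$ whenever $\eps\neq0$, and $p(B)=\eps'$ whenever $\eps'\ne0$. Let $\Gamma$ be the group that permutes $X$ and $Y$ separately and fixes all other candidates. For a fitting $p$, consider the profile
\[
x=x_0+\sum_{\sigma\in\Gamma}\Phi(\sigma p).
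\]
The group $\Gamma$ fixes $A$ and $B$, so each $\sigma p$ fits. By Lemmas~\ref{lem:sign} and~\ref{lem:twist}, $A$ and $B$ win in each summand, and hence in $x$. By Lemma~\ref{lem:basic}(ii), we also have:
\begin{itemize}
\item[$(\dagger)$] At a size whose sign is nonzero, each winner $W$ of $x$ is admissible and has $(\sigma p)(W)\ne0$ for all $\sigma\in\Gamma$.
\end{itemize}

Call $p$ \emph{splitting} if there are $a\in X$ and $b\in Y$ such that $p$ vanishes on each admissible committee that contains both or neither of them. For a splitting $p$, a committee $W$ as in $(\dagger)$ contains exactly one member of every pair in $X\times Y$. So $W\cap(X\cup Y)$ is $X$ or $Y$, that is, $W$ is $A$ or $B$. Thus a fitting and splitting $p$ gives a unique winner at each size with a nonzero sign. It remains to choose $p$.

\begin{description}
\item[Case 1 (exactly one sign is nonzero).] Suppose that $\eps\ne0$, so $j\le\min(k,m-k)$. Choose $j$ disjoint pairs in $A\times(C\setminus A)$, one of them in $X\times Y$. Their product is splitting, and it or its negation fits. If instead $\eps'\neq0$, we use pairs in $B\times(C\setminus B)$, one of them in $Y\times X$.

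\item[Case 2 ($j=1$ and $\eps=-\eps'\neq0$).] For $a\in X$ and $b\in Y$, the product $\eps\df ab$ fits and is splitting.
\end{description}

In the remaining cases $j\ge2$ and both signs are nonzero, so
\[
j\le\min(k,m-\ell)=|X|+\min(|P|,|N|).
\]
Neither size is additive. As $(A,B)$ is not exceptional, Lemma~\ref{lem:additive} gives $B\neq C\setminus A$, that is, $P\cup N\ne\emptyset$. We will find a product $p_1$ and a twisted product $p_2$ with
\begin{equation}\label{eq:opposite}
p_1(A)\,p_1(B)=-p_2(A)\,p_2(B)\ne0 .
\end{equation}
Then one of $\pm p_1,\pm p_2$ fits, whatever the signs are.

\begin{description}
\item[Case 3 ($P$ and $N$ are both nonempty).] Let $t=\min(j-1,|X|)$. Then $t\ge1$ and $1\le j-t\le\min(|P|,|N|)$. Choose $t$ disjoint pairs in $X\times Y$ and $j-t$ disjoint pairs in $P\times N$. Let $(a,b)$ be one pair of the first kind, let $(c,d)$ be one of the second kind, and let $h$ be the product of the other $j-2$ pairs. Since $|Y|>|X|$, some $b'\in Y$ is still unused. Put
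\[
p_1=\df ab\df cd\,h,\qquad p_2=\big(\df ba\df{b'}a-\df ca\df da\big)\,h .
\]
An admissible committee contains $c$ but not $d$, so $\df ca\df da$ vanishes on it. Hence both polynomials are splitting. Moreover, $p_1(A)=p_2(A)=h(A)$ and $-p_1(B)=p_2(B)=h(B)$. Since $h(A)$ and $h(B)$ are nonzero, \eqref{eq:opposite} holds.

\item[Case 4 (exactly one of $P$ and $N$ is nonempty).] Now $j\le|X|$. Choose $j$ disjoint pairs in $X\times Y$. Let $(a,b)$ and $(a',b')$ be two of them, let $h$ be the product of the others, and take $o\in P\cup N$. Put
\[
p_1=\df ab\df{a'}{b'}\,h,\qquad p_2=\big(\df ao\df{a'}o-\df bo\df{b'}o\big)\,h .
\]
The factor $\df ab\df{a'}{b'}$ equals $1$ at both $A$ and $B$. The bracket in $p_2$ equals $1$ at one of these committees and $-1$ at the other. So \eqref{eq:opposite} holds.

If $p=\pm p_1$, then $p$ is splitting and we are done. Let $p=\pm p_2$ and let $W$ be as in $(\dagger)$. If some member of $X$ and some member of $Y$ were both not opposite to $o$, then mapping $a$ and $b$ to them would give a $\sigma\in\Gamma$ with $(\sigma p)(W)=0$. So all of $X$ or all of $Y$ is opposite to $o$.

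If $o\in N$, consider size $k$. Then $W$ contains $X$ or $Y$, but it has only $|X|<|Y|$ members in $X\cup Y$, so $W=A$. If $o\in P$, consider size $\ell$. Then $W$ avoids $X$ or $Y$, but it misses only $|X|<|Y|$ members of $X\cup Y$, so $W=B$.
\end{description}

In each case, at least one of $A$ and $B$ wins uniquely in $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If there is a discordant encoding, then (b) holds by Lemma~\ref{lem:core}. Otherwise both sizes are additive and, by~\eqref{eq:s-eps}, $s_k=s_\ell$. Then Lemmas~\ref{lem:lex} and~\ref{lem:additive} give (a), with a real-valued function if $\calR$ is continuous.

Suppose that (a) holds, so no pair is exceptional. Take committees with $A\not\subseteq B$, and let $a\in A\setminus B$ and $b\in B\setminus A$. If $A$ and $B$ both win, then $a$ and $b$ have equal scores, and exchanging them gives another winner of each size. So (b) fails.

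Finally, let $\calR$ be continuous and let $x$ attain $(A,B)$, with $A$ winning uniquely. The profile $x'=\sum_{c\in B}\zeta(c)$ has $B$ as its only size-$\ell$ winner. By consistency, so does $\lambda x+x'$ for each $\lambda>0$. By continuity, $A$ is the only size-$k$ winner of this profile for large $\lambda$. If it is $B$ that wins uniquely in $x$, we use $x'=\sum_{c\in A}\zeta(c)$ in the same way.
\end{proof}

For committee scoring rules, the theorem takes the form announced in the introduction.

\begin{corollary}\label{cor:csr}
Let $1\le k<\ell<m$, and let $\calR_f$ be a committee scoring rule with $f_k$ and $f_\ell$ not constant. Either $\calR_f$ agrees at both sizes with one separable rule, or for every non-exceptional pair $(A,B)$ there is an election $E$ with $\calR_f(E,k)=\{A\}$ and $\calR_f(E,\ell)=\{B\}$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:resp} and Theorem~\ref{thm:main}, we only need to check that the real-valued $\gamma$ in (a) is nonincreasing; adding a constant then makes it nonnegative. Take a vote in $\one$ with $d$ at position $i$ and $c$ at position $i+1$, and swap these two candidates. Committees that contain $c$ but not $d$ lose no points, and no other committee gains any. So one of the former wins, and the $\gamma$-score of $c$ is at least that of $d$. This means that $\gamma(i)\ge\gamma(i+1)$.
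\end{proof}

For instance, by Example~\ref{ex:cc}, $\beta$-CC falls under the second alternative whenever one of the two sizes lies between $2$ and $m-2$. The identity of its unique winner of one size then puts no restriction on the winner of the other size, apart from the complementary case.

\subsection{Committee Enlargement Monotonicity and Separable Rules}

Committees of sizes $k$ and $k+1$ always share at least $\omega_k=\max(0,2k+1-m)$ members. The next axiom asks only for one member more than that. For $k<m/2$, it asks that the new committee keeps at least one old member.

\begin{definition}
A rule \emph{preserves overlap} if, for each election and each $k\in[m-2]$, every size-$k$ winner shares more than $\omega_k$ members with some size-$(k+1)$ winner, and every size-$(k+1)$ winner shares more than $\omega_k$ members with some size-$k$ winner.
\end{definition}

\begin{corollary}\label{cor:overlap}
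For an anonymous, neutral, consistent, and responsive rule, the following are equivalent: (i) it preserves overlap; (ii) it is committee-enlargement monotone; (iii) it follows one lexicographic scoring function at all sizes.
\end{corollary}
\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) because $k>\omega_k$ for $k\le m-2$. Assume (i). We proceed by induction, starting from the additive size $1$. Let $k\le m-2$ be additive. Then no pair of committees of sizes $k$ and $k+1$ is exceptional, and by (i) a pair with exactly $\omega_k$ common members is not attainable. By Lemma~\ref{lem:core} no encoding is discordant for these sizes, so $k+1$ is additive and $s_{k+1}=s_k$. Lemmas~\ref{lem:lex} and~\ref{lem:additive} now give (iii).
\end{proof}

With the full monotonicity axiom, we can dispense with responsiveness too.

\begin{theorem}\label{thm:enlarge}
Let $m\ne4$. An anonymous, neutral, and consistent rule is committee-enlargement monotone if and only if it follows one lexicographic scoring function at all sizes.
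\end{theorem}
\begin{proof}
Only the forward direction needs an argument. Suppose that some encoding $\Phi$ of degree $j\ge2$ has a nonzero sign, and let $k$ be the smallest size with $\eps_k(\Phi)\ne0$. Then $k\ge j\geq 2$. Let $p$ be a product of degree $j$ with a factor $\df ab$. In $\Phi p$ all committees of size $k-1$ win, while each size-$k$ winner has a nonzero value.

If $k\ge3$, then a size-$(k-1)$ committee containing $a$ and $b$ lies in no size-$k$ winner. If $k=2$, then $j=2$, so $m\ge4$ and hence $m\ge5$. The size-$2$ winners consist of candidates that occur in $p$, so a fifth candidate lies in none of them. Both cases contradict condition~(1) of Definition~\ref{def:mon}. Thus all sizes are additive.

Next, suppose that $s_k\ne s_{k+1}$. By~\eqref{eq:order}, there is a $u$ with $s_k(u)>s_{k+1}(u)$. Consider the profile $\eta_c(u)$. If $s_{k+1}(u)=-1$, then some size-$k$ winner contains $c$ but no size-$(k+1)$ winner does, contrary to~(1). Otherwise $s_k(u)=1$ and $s_{k+1}(u)=0$. Then all size-$k$ winners contain $c$ but some size-$(k+1)$ winner does not, contrary to~(2). So all the functions $s_k$ coincide, and Lemmas~\ref{lem:lex} and~\ref{lem:additive} complete the proof.
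\end{proof}

\begin{example}
For $m=4$ the theorem holds for responsive rules, by Corollary~\ref{cor:overlap}, but not in general. Let all committees of sizes $1$ and $3$ always win. At size $2$, let each voter give one point to the top pair and one point to the bottom pair. The size-$2$ winners are closed under complementation, so each candidate lies in a winning pair and each triple contains one. Thus the rule is committee-enlargement monotone. It follows no single $\gamma$, because a tie among all singletons would force a tie among all pairs.
\end{example}

\subsection{Non-crossing Monotonicity and Weakly Separable Rules}

The same tools remove the scoring assumption from~\cite[Theorem~4.1]{fsst}.

\begin{theorem}\label{thm:noncross}
An anonymous, neutral, and consistent rule is non-crossing monotone if and only if at each size $k$ it follows some lexicographic scoring function $\gamma_k$ that is nonincreasing in the lexicographic order.
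\end{theorem}
\begin{proof}
For a rule of this form, swapping a member of $W$ with a non-member just above does not lower any member's score and does not raise any non-member's score. So $W$ keeps winning.

For the converse, fix $k$. Let $v$ rank $d$ immediately above $c$, let $\delta=(c\,d)v-v$, and let $K$ consist of the size-$k$ committees that contain $c$ but not $d$. Applying the axiom to $\one$, as in~\cite{fsst}, we get $K\subseteq\calR_k(\delta)$.

We claim that $w=\delta-\tau\delta$ is null for each transposition $\tau$ that fixes $c$ and $d$. Both $\tau$ and $(c\,d)$ negate $w$. Let $W$ win in $w$. If $(c\,d)$ fixes $W$, then $W$ also wins in $-w$, and the claim holds. Otherwise, applying $(c\,d)\tau$ if needed, we may assume that $W\in K$. Since $\tau K=K$, this committee also wins in $\tau\delta$. As $\delta=\tau\delta+w$, we get $K\subseteq\calR_k(\delta)\subseteq\calR_k(w)$. Applying $\tau$ gives $K\subseteq\calR_k(-w)$, so again $w$ is null.

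Suppose now that $\eps_k(\Phi)\ne0$ for some $\Phi$ of degree $j\ge2$. Then $\Phi$ is injective and $\Phi(H_j)\cap Z_k=\{0\}$. By complete reducibility, there is a $G$-equivariant linear map $\Psi\colon\calP\to H_j$ that vanishes on $Z_k$ and is a left inverse of $\Phi$. By the claim, $\Psi\delta$ is fixed by $G_c\cap G_d$, and it is negated by $(c\,d)$. So the operator
\[
S=\big(1-(c\,d)\big)\sum_{\sigma\in G_c\cap G_d}\sigma
\]
multiplies $\Psi\delta$ by a positive number.

However, $S$ annihilates every product $p$ of degree $j$. This is clear if $p$ has a factor $\df ab$ that involves neither $c$ nor $d$, since then $(a\,b)$ negates $p$. Otherwise $p=\pm\df ca\df db$, and $p+(a\,b)p$ is fixed by $(c\,d)$. Hence $\Psi\delta=0$. Any two votes are connected by adjacent swaps, so $\Psi$ takes the same value on all votes. This value is $G$-fixed and therefore zero, which contradicts the choice of $\Psi$.

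Thus $k$ is additive and $\calR$ follows some $\gamma_k$. If $d$ is at position $i$ in $v$, then $K\subseteq\calR_k(\delta)$ shows that $c$ has at least the score of $d$ in $\one+\delta$. This gives $\gamma_k(i)\ge\gamma_k(i+1)$.
\end{proof}

By Lemma~\ref{lem:lex}, for continuous rules the functions in Corollary~\ref{cor:overlap} and in Theorems~\ref{thm:enlarge} and~\ref{thm:noncross} can be chosen real-valued.

\subsection{Limits of the Dichotomy}

For committee scoring rules, Corollary~\ref{cor:csr} leaves only complementary pairs undecided. We now settle them. Let $k<\ell=m-k$. For a function $\varphi$ on the $k$-element subsets of $[m]$ and $i\in[k]$, let $\Delta_i\varphi(I)$ be $\varphi(I)$ minus the average of $\varphi(J)$ over the $k$-element sets $J$ with $|I\setminus J|=i$. Put $g(I)=f_\ell([m]\setminus I)$.

\begin{proposition}\label{pro:complement}
Let $|A|=k$. There is an election in which $A$ and $C\setminus A$ are the unique winners under $\calR_f$ if and only if there are no numbers $\lambda_i,\mu_i\ge0$, not all zero, with $\sum_{i=1}^k(\lambda_i\Delta_if_k+\mu_i\Delta_ig)=0$.
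\end{proposition}
\begin{proof}
For a profile $x$, consider the $2k$ numbers
\[
\sum_vx(v)\,\Delta_if_k(\pos_v(A)),\qquad\sum_vx(v)\,\Delta_ig(\pos_v(A))\qquad(i\in[k]).
\]
They measure the lead of $A$, and of $C\setminus A$, over the average committee of the same size that differs from it in $i$ members. So they are positive if both committees win uniquely. Conversely, suppose that they are positive. Averaging $x$ over $G_A$ does not change them, and it gives equal scores to all committees at the same distance from $A$, or from $C\setminus A$. So both committees win uniquely in the averaged profile.

A system of strict homogeneous linear inequalities has a rational solution exactly if it has a real one. By Gordan's theorem, this happens exactly if no nontrivial nonnegative combination of its linear forms vanishes. The claim follows because $\pos_v(A)$ ranges over all $k$-element sets.
\end{proof}

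\begin{example}[The exception occurs]
Let $k\ge2$ and $\ell=m-k>k$. Use $\beta$-CC at size $k$, and put $f_\ell(J)=m-f_k([m]\setminus J)$, which is a valid committee scoring function. Alternative (a) fails by Example~\ref{ex:cc}. A size-$\ell$ committee wins exactly if its complement has the lowest $\beta$-CC score. So $A$ and $C\setminus A$ win together only when all committees tie.
\end{example}

\begin{example}[Three sizes]
Let $m\ge4$, and let $\alpha_t$ give one point to each of the top $t$ positions. Consider a rule that follows $\alpha_1$, $\alpha_1+\alpha_2$, and $\alpha_2$ at sizes $1$, $2$, and $3$, respectively. No two of these functions are affinely related. Committee scoring functions that define the same rule are affinely related~\cite[Lemma~2.1]{fsst}, so the second alternative of Corollary~\ref{cor:csr} holds for any two of these sizes. Still, not every triple of committees can win uniquely. If the unique winners of sizes $1$ and $3$ both contain $a$ and omit $b$, then $a$ also beats $b$ under $\alpha_1+\alpha_2$. So no size-$2$ winner contains $b$ without $a$.
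\end{example}

\begin{example}[Role of the axioms]
Consistency cannot be dropped from Corollary~\ref{cor:overlap}. The greedy variant of $\beta$-CC is anonymous, neutral, responsive, and committee-enlargement monotone, but it is not consistent~\cite{efss}, so it does not satisfy (iii).

Responsiveness cannot be dropped from Theorem~\ref{thm:main}. Elect the candidates with the highest Borda scores at size $k$ and those with the lowest Borda scores at size $\ell$. Then (a) fails, and no pair with $A\subseteq B$ is attainable.

Continuity is needed to make both winners unique. Use SNTV at size $k$ and SNTV with Borda tie-breaking at size $\ell$. Then (a) fails, yet a unique size-$k$ winner is contained in every size-$\ell$ winner.
\end{example}

\begin{remark}
Theorem~\ref{thm:main} also holds for approval ballots. Replace the position of $c$ in a vote by the pair consisting of the size of the ballot and whether it approves $c$, and let $\zeta(c)$ be the single ballot $\{c\}$. The only change in the proof concerns~\eqref{eq:T}. There, each coordinate of $u^c$ is multiplied by a fixed positive constant, and these constants are absorbed into $\gamma$.
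\end{remark}

\section{Related Work}\label{sec:related}

The closest work is that of Faliszewski et al.~\cite{fsst}, whose Theorems~4.1 and~4.7 we strengthen. We borrow from them the elections $\zeta(c)$ and the idea of testing monotonicity on the election $\one$. Committee scoring rules and the two monotonicity axioms, in the form used here, are due to Elkind et al.~\cite{efss}. Barber\`a and Coelho~\cite{bc} had considered enlargement for resolute rules.

The study of consistent rules goes back to Smith~\cite{smith} and Young~\cite{young}, who characterized single-winner scoring rules and their lexicographic refinements. Skowron et al.~\cite{sfs} and Lackner and Skowron~\cite{ls} obtained multiwinner analogues for rules that output rankings of committees. For rules that output sets of winners, Dong and Lederer~\cite{dl-refined} characterized two classes of approval-based rules, and their proofs include a symmetry argument like the one that defines $s_k$. They also combined committee monotonicity with a stepwise form of consistency to characterize sequential rules~\cite{dl-seq}. These multiwinner characterizations assume continuity. Our proofs do not pass through a representation of general consistent rules; they determine the winners only on the profiles that we need.

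Paradoxes caused by changing the committee size were exhibited for particular rules by Staring~\cite{staring} and Ratliff~\cite{ratliff}. Saari~\cite{saari} proved that linearly independent positional methods can produce arbitrary rankings on one profile. This is, in essence, the case of Corollary~\ref{cor:csr} in which the rule is weakly separable at both sizes. Daugherty et al.~\cite{daugherty} recast such results through representations of the symmetric group, and Barcelo et al.~\cite{barcelo} did so for committees with one member from each department. Our Case~3 and Case~4 handle a situation that an independence argument does not cover, in which one encoding governs the outcomes at both sizes.

Aziz et al.~\cite{aziz} constructed a rule for ranked ballots that combines committee monotonicity with proportionality for solid coalitions. Corollary~\ref{cor:overlap} shows how little room there is for such constructions among consistent rules.

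\section{Conclusion}\label{sec:concl}

For committee scoring rules there is no intermediate degree of committee enlargement monotonicity. At any two sizes, a non-degenerate rule is either separable or can elect any two non-complementary committees together. The reason lies in symmetry and consistency, and the same axioms suffice to recover two of the characterizations of Faliszewski et al.\ in lexicographic form.

Several questions remain. Our example with three sizes shows that describing all possible sequences of winners requires more than pairwise information. For rules that are not committee scoring rules, we have not determined which exceptional pairs are attainable. Our elections are large and highly symmetric, and it would be useful to know how few voters suffice for a given rule. Finally, we have not addressed the axiomatic characterization of OWA-based rules asked for in~\cite{fsst}.

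\begin{thebibliography}{99}
\bibitem{aziz} H.~Aziz, P.~Lederer, D.~Peters, J.~Peters, and A.~Ritossa. Committee monotonicity and proportional representation for ranked preferences. arXiv:2406.19689, 2024.
\bibitem{bc} S.~Barber\`a and D.~Coelho. How to choose a non-controversial list with $k$ names. \emph{Social Choice and Welfare}, 31:79--96, 2008.
\bibitem{barcelo} H.~Barcelo, M.~Bernstein, S.~Bockting-Conrad, E.~McNicholas, K.~Nyman, and S.~Viel. Algebraic voting theory \& representations of $S_m\wr S_n$. arXiv:1807.03743, 2018.
\bibitem{daugherty} Z.~Daugherty, A.~Eustis, G.~Minton, and M.~Orrison. Voting, the symmetric group, and representation theory. \emph{American Mathematical Monthly}, 116:667--687, 2009.
\bibitem{dl-seq} C.~Dong and P.~Lederer. Characterizations of sequential valuation rules. arXiv:2302.11890, 2023.
\bibitem{dl-refined} C.~Dong and P.~Lederer. Refined characterizations of approval-based committee scoring rules. In \emph{Proceedings of AAAI}, 2024. arXiv:2312.08799.
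\bibitem{efss} E.~Elkind, P.~Faliszewski, P.~Skowron, and A.~Slinko. Properties of multiwinner voting rules. \emph{Social Choice and Welfare}, 48:599--632, 2017.
\bibitem{fsst} P.~Faliszewski, P.~Skowron, A.~Slinko, and N.~Talmon. Committee scoring rules: Axiomatic characterization and hierarchy. \emph{ACM Transactions on Economics and Computation}, 7(1), Article~3, 2019. Statement numbers refer to arXiv:1802.06483.
\bibitem{james} G.~James. \emph{The Representation Theory of the Symmetric Groups}. Lecture Notes in Mathematics 682, Springer, 1978.
\bibitem{ls} M.~Lackner and P.~Skowron. Consistent approval-based multi-winner rules. \emph{Journal of Economic Theory}, 192, 2021.
\bibitem{ratliff} T.~Ratliff. Some startling inconsistencies when electing committees. \emph{Social Choice and Welfare}, 21:433--454, 2003.
\bibitem{saari} D.~Saari. The ultimate of chaos resulting from weighted voting systems. \emph{Advances in Applied Mathematics}, 5:286--308, 1984.
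\bibitem{sfs} P.~Skowron, P.~Faliszewski, and A.~Slinko. Axiomatic characterization of committee scoring rules. \emph{Journal of Economic Theory}, 180:244--273, 2019.
\bibitem{smith} J.~Smith. Aggregation of preferences with variable electorate. \emph{Econometrica}, 41:1027--1041, 1973.
\bibitem{staring} M.~Staring. Two paradoxes of committee elections. \emph{Mathematics Magazine}, 59:158--159, 1986.
\bibitem{young} H.~P.~Young. Social choice scoring functions. \emph{SIAM Journal on Applied Mathematics}, 28:824--838, 1975.
\end{thebibliography}

\appendix
\section{Appendix}

Here we prove the two auxiliary lemmas deferred from the main text.

\begin{proof}[Proof of Lemma~\ref{lem:resp}]
Suppose that a committee $W$ with $c\notin W$ wins in $\zeta(c)$. Replacing any member of $W$ by $c$ loses no points in any vote, so it must gain none. Hence $f_k(I)=f_k((I\setminus\{i\})\cup\{1\})$ for all $k$-element sets $I\subseteq\{2,\ldots,m\}$ and all $i\in I$. The inclusion graph on the $(k-1)$-element and $k$-element subsets of $\{2,\ldots,m\}$ is connected, so these equalities make $f_k$ constant.
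\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lex}]
We show by induction on the dimension that for each subspace $U$ of $\Q^m$ there are $\Q$-linear maps $g_1,\ldots,g_\rho\colon U\to\R$ such that $s_k(u)$ is the lexicographic sign of $(g_1(u),\ldots,g_\rho(u))$ for all $u\in U$. For $U=\Q^m$, the values of these maps on the unit vectors define $\gamma$.

If $s_k$ vanishes on $U$, take $g_1=0$. Otherwise let $D=\{u\in U:s_k(u)=1\}$. By~\eqref{eq:order}, no rational convex combination of elements of $D$ is zero. The same then holds for real convex combinations, because a feasible linear system with rational coefficients has a rational solution. By the separation theorem, some nonzero linear functional $g_1$ on the real span of $U$ is nonnegative on $D$.

If $g_1(u)>0$, then $s_k(u)=1$. Indeed, otherwise $w-\lambda u\in D$ for all $w\in D$ and all rational $\lambda>0$, which is impossible for large $\lambda$. Likewise, $g_1(u)<0$ implies $s_k(u)=-1$. We apply the inductive hypothesis to the kernel of $g_1$ in $U$ and extend the resulting maps linearly to $U$.

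Now let $\calR$ be continuous, let $U=\Q^m$, and assume that $s_k$ is not identically zero. We show that $g_1$ alone represents $s_k$. If not, there is a $u$ with $g_1(u)=0$ and $s_k(u)=1$. Choose $u'$ with $g_1(u')<0$, fix a size-$k$ committee $A$, and put $x(u)=\sum_{c\in A}\eta_c(u)$. Then $A$ wins uniquely in $x(u)$. For each $\lambda>0$ we have $s_k(-\lambda u-u')=1$, so $A$ also wins uniquely in $-(\lambda x(u)+x(u'))$. By Lemma~\ref{lem:basic}(iii), $A$ does not win in $\lambda x(u)+x(u')$. This contradicts continuity.
\end{proof}

\end{document}
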